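\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fV}{\mathfrak{V}}
\newcommand{\bfV}{\pmb{\mathfrak{V}}}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\bj}{\boldsymbol{j}}
\newcommand{\bm}{\boldsymbol{m}}
\newcommand{\bn}{\boldsymbol{n}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bK}{\boldsymbol{K}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bzeta}{\boldsymbol{\zeta}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{Charged states in light cones and their radiation profiles}
\author{Claude}
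\date{Autonomous unpublished manuscript}
\maketitle

\vspace*{-12mm}
\begin{abstract} \noindent
Buchholz, Ciolli, Ruzzi and Vasselli have studied the states of the
electromagnetic field which arise when one partner in a neutral pair of
external charges is sent to light-like infinity. They showed that these
states have positive energy and are normal relative to the vacuum in every
forward light cone. A short proof of this result is given. The source
connecting the charges is integrated over light-like hyperplanes. This
yields a function of the retarded time $v$ whose derivative is bounded by a
multiple of $(1+v^2)^{-1}$. Positivity of the energy and normality both
follow from this one bound, for the radiation as well as for the gauge
bridges. The bound also shows that the states have finite mean energy.
\end{abstract}

\section{Introduction}
\label{sec1}

This article deals with electrically charged states which are prepared in a
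forward light cone. One starts from two opposite external charges and
removes one of them along a hyperboloid of constant proper time, following
a proposal of Buchholz and Roberts \cite{BuRo}. The resulting states were
analyzed by Buchholz, Ciolli, Ruzzi and Vasselli. Their main result
\cite[Props.\ 3.1, 3.2, 4.3, 4.4]{BCRV} has two parts. The states induce
translation covariant representations obeying the spectrum condition, and
in forward light cones they are normal relative to the vacuum. This holds
for the transverse radiation alone and also when the longitudinal gauge
bridges are included. The latter leave no trace in light cones lying in the
future of the remaining charge.

\medskip
In \cite{BCRV} the two parts are proved separately, in momentum space.
Positivity of the energy rests on a fractional power bound for an
oscillatory integral. For normality, the paths of the charges are continued
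to past light-like infinity and compared with two auxiliary families of
paths. The gauge bridges require in addition a decay theorem for the wave
equation and an approximation by Laplace transforms. We know of no other
proof. Here we replace these steps by one estimate in position space, which
needs a change of variables and a single differentiation. No statement
proved in \cite{BCRV} is used.

\medskip
The tools surrounding this estimate are known. The description of radiation
by integrals of its source over light-like hyperplanes was developed by
Herdegen \cite{He95,He17}, building on the theory of null infinity
\cite{AsSt}. For the relation between the asymptotic values of these
integrals (the memory) and Fock space, see also \cite{PSW}. The idea of
cancelling an infrared singularity by a term located at early retarded
times is taken from Cadamuro and Dybalski \cite[Thm.\ 3.1]{CaDy}, who
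treat wave functions which factorize into a radial and an angular part.
Positivity of the energy in coherent representations goes back to
Roepstorff \cite{Ro}, and our limit argument for it follows the one in
\cite[Appx.\ C]{BCRV}. What we add is the estimate for the states at hand
and the observation that one family of Fock states then settles both
questions.

\medskip
In Sect.~\ref{sec2} we recall the framework and express the automorphisms
in terms of functions of retarded time, called profiles.
Section~\ref{sec3} treats the radiation field and Sect.~\ref{sec4} the
gauge bridges; brief conclusions follow. The estimate is proved in
Appendix~\ref{appA}, and the translations are constructed in
Appendix~\ref{appB}. Appendix~\ref{appC}, on which nothing else depends,
shows that the argument also covers the particular Fock state chosen
in~\cite{BCRV}.

\section{Fields, automorphisms and profiles}
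\label{sec2}

We fix a rest frame and write positive light-like momenta as $p = kn$,
where $k>0$, $n = (1,\bn)$ and $\bn \in S^2$. Thus $nx = x_0 - \bn\bx$. The
projection of a three-vector onto the plane orthogonal to $\bn$ is marked
by $\perp$. The single particle space $L_0$ consists of the $\CC^3$-valued
wave functions of finite norm for the scalar product
\be
\langle \psi , \phi \rangle \coloneqq \frac{1}{16\pi^3}
\int \! d\bn \int_0^\infty \! dk \, k \,
\overline{\psi(k,\bn)} \, \phi(k,\bn) \, .
\ee
Replacing the weight $k$ by $k^2/\sqrt{1+k^2}$ gives the larger space
$L_1$. The transverse subspaces are $L_0^\perp$ and $L_1^\perp$. For a test
function $f$ on $\RR^4$ we put
$\widetilde{f}(k,\bn) \coloneqq \int dx \, e^{iknx} f(x)$. On Fock space,
with vacuum vector $\Omega$, the Weyl operators and the translations
satisfy
\be \label{weyl}
W(\psi) W(\phi) = e^{-i \, \mathrm{Im} \langle \psi, \phi \rangle}
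W(\psi + \phi) \, , \qquad
U_0(x) W(\psi) U_0(x)^* = W(e^{ipx} \psi) \, .
\ee

\medskip
Two C*-algebras are considered in \cite{BCRV}. Both are generated by Weyl
unitaries $e^{iA(g)}$, where $g = (g_0,\bg)$ are real test functions with
compact support. For the algebra $\fV$ of the electromagnetic field, $g$
has vanishing divergence, and the vacuum representation is
$\pi_0(e^{iA(g)}) = W(\widetilde{\bg}^\perp)$ on the Fock space over
$L_0^\perp$. For the algebra $\bfV$, which includes the gauge bridges, one
has $g_0 = 0$ and $\pi_0(e^{iA(g)}) = W(\widetilde{\bg})$ on the Fock space
over $L_0$. We write $\fA$ for either algebra, $\fA(\mathcal{O})$ for the
subalgebra of a region $\mathcal{O}$, and $\omega_0$ for the vacuum state.
If $\fA = \fV$, the wave functions $\psi$ and the profiles $a$ below are
understood to be transverse.

\medskip
Each $\psi \in L_1$ defines an automorphism of $\fA$,
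\be
\beta_\psi(e^{iA(g)}) \coloneqq e^{i \varphi_\psi(g)} e^{iA(g)} \, , \qquad
\varphi_\psi(g) \coloneqq
- 2 \, \mathrm{Im} \langle \psi , \widetilde{\bg} \rangle \, .
\ee
The state $\omega_0 \beta_\psi$ induces the representation
$\pi_0 \beta_\psi$, with cyclic vector $\Omega$. If $\psi \in L_0$, then
$\pi_0 \beta_\psi = \mathrm{Ad} \, W(\psi) \, \pi_0$, and the state is
given by the Fock vector $W(\psi)^* \Omega$.

\medskip
By a \emph{profile} we mean a bounded measurable function
$a : \RR \times S^2 \to \RR^3$ which is absolutely continuous in its first
variable $v$, with derivative satisfying
\be \label{profile}
|a'(v,\bn)| \leq c \, (1 + v^2)^{-1}
\ee
for some constant $c$. Its jump and its wave function are
\be
[a](\bn) \coloneqq a(\infty,\bn) - a(-\infty,\bn) \, , \qquad
\psi_a(k,\bn) \coloneqq \frac{i}{k} \int \! dv \, e^{ikv} a'(v,\bn) \, .
\ee
So $\psi_a$ is the Fourier transform of $a$ in $v$, restricted to $k > 0$.
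As $a$ is real, Plancherel's theorem gives
\be \label{energy}
E(a) \coloneqq \| k^{1/2} \psi_a \|^2
= \frac{1}{16 \pi^2} \int \! d\bn \, dv \, |a'|^2 < \infty \, .
\ee
In particular $\psi_a \in L_1$; we write $\beta_a, \varphi_a$ for
$\beta_{\psi_a}, \varphi_{\psi_a}$. If $[a] = 0$, then
$a - a(\infty, \cdot \,)$ is square integrable by \eqref{profile}. In that
case both $\psi_a$ and $k \psi_a$ lie in $L^2(dk \, d\bn)$, whence
$\psi_a \in L_0$.

\medskip
For a test function $f$, the function $\widetilde{f}$ is the Fourier
transform in $v$ of the integral of $f$ over the hyperplane $nx = v$,
\be
(Rf)(v,\bn) \coloneqq \int \! d\bx \, f(v + \bn\bx, \bx) \, ,
\ee
which is smooth and has compact support. Plancherel's theorem therefore
also gives
\be \label{pairing}
8 \pi^2 \, \varphi_a(g) = \int \! d\bn \, dv \; a' \, R\bg
= - \int \! d\bn \, dv \; a \, (R\bg)' \, .
\ee
We note two consequences, where $V_\pm$ are the open forward and backward
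light cones.

\medskip \noindent
(I) \ If $g$ has support in $V_+ + x$, then $R\bg$ vanishes for
$v \leq nx$. So the action of $\beta_a$ on $\fA(V_+ + x)$ depends only on
the values of $a'$ for $v > nx$. This is Huygens's principle.

\medskip \noindent
(II) \ If uniformly bounded profiles $a_s$ converge pointwise to a profile
$a$, then $\varphi_{a_s}(g) \to \varphi_a(g)$ for all $g$. Since the Weyl
unitaries span a dense subspace, $\beta_{a_s}$ converges to $\beta_a$
pointwise in norm on $\fA$.

\medskip
The jump of a profile can be removed in the remote past. For $T > 0$, let
$\chi_T(v)$ be $0$ for $v \leq -2T$, $1$ for $v \geq -T$, and linear in
between. The profile
\be \label{ramp}
a^T \coloneqq a - \chi_T \, [a]
\ee
has no jump, so its wave function $\psi^T$ lies in $L_0$. By (I),
\be \label{agree}
\beta_a = \beta_{\psi^T} \quad \text{on} \quad \fA(V_+ + x)
\quad \text{if} \quad T \geq |x_0| + |\bx| \, .
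\ee
Thus on this algebra $\omega_0 \beta_a$ is the state of the Fock vector
$W(\psi^T)^* \Omega$, and $W(\psi^T)$ intertwines the restrictions of
$\pi_0$ and $\pi_0 \beta_a$. These restrictions are the GNS representations
of the restricted states, because $\Omega$ is cyclic for the algebra of any
non-empty open region (Reeh--Schlieder theorem \cite{ReSch}). This proves
the first part of the following lemma. The second part is obtained in
Appendix~\ref{appB} by letting $T$ tend to infinity.

\begin{lemma} \label{l.2.1}
Let $a$ be a profile.
\begin{itemize}
\item[(i)] On each algebra $\fA(V_+ + x)$, $x \in \RR^4$, the state
$\omega_0 \beta_a$ agrees with a coherent vector state in Fock space, and
it induces a representation which is unitarily equivalent to the one
induced by $\omega_0$.
\item[(ii)] In the representation $\pi_0 \beta_a$ of $\fA$, the
translations are implemented by a strongly continuous unitary group with
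spectrum in $\overline{V}_{\!+}$. The mean energy of $\omega_0 \beta_a$ is
at most $E(a)$.
\end{itemize}
\end{lemma}

\section{Radiation fields in light cones}
\label{sec3}

We come now to the states of \cite{BCRV}. Let
$\vartheta \in C_c^\infty((0,\infty) \times \RR^3)$ and
$\sigma \in C_c^\infty(\RR^3 \backslash \{0\})$ be real, with integrals $q$
and $1$, respectively. (In \cite{BCRV}, $\vartheta$ is also assumed to be a
product, and the two charges to be space-like separated. We need neither
assumption.) The compensating charge is moved along the paths
\be
w(u) \coloneqq \big( \sqrt{\tau^2 + (\bx_1 + u \by)^2} \, , \,
\bx_1 + u \by \big) \, , \quad u \geq 0 \, ,
\ee
which are averaged with the finite signed measure
$d\mu \coloneqq \vartheta(\tau,\bx_1) \sigma(\by) \, d\tau \, d\bx_1 d\by$.
The pair of charges at stage $s \geq 1$ is described by the test function
\be \label{ms}
m_s(x) \coloneqq \int \! d\mu \int_0^s \! du \; \dot{w}(u) \,
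\delta(x - w(u)) \, .
\ee
Its radiation field $\bm_s^\perp$ is the transverse part of its spatial
components; we label automorphisms by such functions as well as by their
wave functions. With $x_0 \coloneqq \sqrt{\tau^2 + \bx^2}$, the wave
function of $\bm_s^\perp$ is
\be \label{wave}
\widetilde{\bm}_s^\perp(k,\bn) = \int \! d\tau d\bx \;
e^{ik(x_0 - \bn\bx)} \, \bj_s^\perp(\tau,\bx) \, ,
\ee
where
\be \label{js}
\bj_s(\tau,\bx) \coloneqq \int_0^s \! du \int \! d\by \;
\vartheta(\tau, \bx - u\by) \, \sigma(\by) \, \by \, .
\ee

\medskip
To read off the profile, we fix $\tau$ and $\bn$ and use the horospherical
coordinates $v \coloneqq x_0 - \bn\bx > 0$ and
$\bzeta \coloneqq \bx^\perp / v$ on the hyperboloid. Here $\bzeta$ ranges
over the whole plane orthogonal to $\bn$. From
$v \, (x_0 + \bn\bx) = \tau^2 + v^2 \bzeta^2$ one finds
\be \label{coord}
\bx = v \, \bxi + \frac{\tau^2}{2v} \, \bn \, , \quad
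\bxi \coloneqq \bzeta + \tfrac{1}{2} (\bzeta^2 - 1) \, \bn \, , \qquad
2 v x_0 = \tau^2 + v^2 (1 + \bzeta^2) \, .
\ee
Since $\partial v / \partial (\bn\bx) = - v / x_0$ at fixed $\bx^\perp$,
one has $d\bx = v x_0 \, dv \, d\bzeta$. Hence \eqref{wave} is the Fourier
transform of the function which vanishes for $v \leq 0$ and is otherwise
given by
\be \label{as}
a_s(v,\bn) \coloneqq \int \! d\tau \, d\bzeta \; v x_0 \,
\bj_s^\perp(\tau,\bx) \, .
\ee
For finite $s$ this function is smooth and has compact support, so it is a
profile. We use \eqref{js} and \eqref{as} also for $s = \infty$. The one
estimate on which our proof rests is the following; it is established in
Appendix~\ref{appA}.

\begin{lemma} \label{l.3.1}
The functions $a_s$ converge pointwise to $a_\infty$, which is continuously
differentiable in $v > 0$. There is a constant $c$ such that for $v > 0$,
$\bn \in S^2$ and $1 \leq s \leq \infty$
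\be \label{key}
|a_s(v,\bn)| \leq \frac{c \, v}{\sqrt{1 + v^2}} \, , \qquad
|a_\infty'(v,\bn)| \leq \frac{c}{1 + v^2} \, .
\ee
\end{lemma}

By the first bound, $a_\infty$ is continuous at $v = 0$. So by the second,
it is a transverse profile. The bounded convergence of $a_s$ implies that
$\widetilde{\bm}_s^\perp$ converges to $\psi_{a_\infty}$ as a distribution
in $k > 0$. Thus $\psi_{a_\infty}$ is the oscillatory integral \eqref{wave}
for $s = \infty$, which is the wave function of the field
$\bm_\infty^\perp$ in \cite{BCRV}. From (II), \eqref{energy} and
Lemma~\ref{l.2.1} we obtain the next two statements.

\begin{proposition} \label{p.3.2}
The automorphisms $\beta_{\bm_s^\perp}$ converge pointwise in norm to
$\beta_{\bm_\infty^\perp}$, and $\widetilde{\bm}_\infty^\perp \in L_1^\perp$.
The representation of $\fV$ induced by $\omega_0 \beta_{\bm_\infty^\perp}$
is covariant under spacetime translations and obeys the relativistic
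spectrum condition. The state has finite mean energy.
\end{proposition}

\begin{proposition} \label{p.3.3}
For every $t \in \RR^4$ there is some $\psi \in L_0^\perp$ such that
$\omega_0 \beta_{\bm_\infty^\perp}$ agrees with the Fock state
$\omega_0 \beta_\psi$ on $\fV(V_+ + t)$. On all algebras $\fV(V_+ + x)$,
$x \in \RR^4$, these two states and the vacuum induce unitarily equivalent
representations. In particular, they are normal relative to each other
there.
\end{proposition}

\section{Gauge bridges in light cones}
\label{sec4}

On the extended algebra $\bfV$, the pair of charges is created by the
automorphism belonging to $\nabla \Delta^{-1} \delta m_s - \bm_s^\perp$,
where $\delta m_s \coloneqq \partial_\nu m_s^\nu$. The first term is the
gauge bridge. (Profiles form a real vector space, so the sign conventions
for the two terms play no role.) Taking the divergence of \eqref{ms} gives
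\be
\delta m_s = \varrho_0 - \varrho_s \, , \qquad
\varrho_u(x) \coloneqq \int \! d\mu \; \delta(x - w(u)) \, ,
\ee
where the charge densities $\varrho_u$ are test functions with integral
$q$. The wave function of $\nabla \Delta^{-1} \varrho_u$ is
$-(i/k) \, \bn \, \widetilde{\varrho}_u$. It belongs to
\be
b_u(v,\bn) \coloneqq - \bn \int \! d\mu \; \theta(v - n w(u)) \, , \qquad
b_u' = - \bn \, R \varrho_u \, ,
\ee
where $\theta$ is the step function. Each $b_u$ is a profile, since its
derivative is smooth and has compact support.

\medskip
The profiles $b_s$ are bounded by the total variation of $\mu$. Moreover,
\be
n w(s) \geq s \, (|\by| - \bn\by) - 2 |\bx_1| \, .
\ee
The right hand side tends to infinity with $s$ unless $\by$ points in the
direction of $\bn$, which happens on a set of measure zero. So $b_s \to 0$
pointwise, by dominated convergence. In view of Lemma~\ref{l.3.1}, the
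profiles $b_0 - b_s - a_s$ of the pairs thus converge boundedly to the
profile $b_0 - a_\infty$. Now (II), \eqref{energy} and
Lemma~\ref{l.2.1}(ii) give the following result.

\begin{proposition} \label{p.4.1}
The automorphisms $\beta_{\nabla \Delta^{-1} \delta m_s - \bm_s^\perp}$ of
$\bfV$ converge pointwise in norm to
$\beta_{\nabla \Delta^{-1} \varrho_0 - \bm_\infty^\perp}$, whose wave
function lies in $L_1$. The representation induced by the charged state
$\omega_0 \beta_{\nabla \Delta^{-1} \varrho_0 - \bm_\infty^\perp}$ is
covariant under spacetime translations and obeys the relativistic spectrum
condition. The state has finite mean energy.
\end{proposition}

Normality follows from Lemma~\ref{l.2.1}(i), applied to the same profile.
Finally, if the support of $\varrho_0$ lies in $V_- + t$, then $b_0'$
vanishes for $v \geq nt$, so that (I) applies. We have therefore proved the
last statement.

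\begin{proposition} \label{p.4.2}
On every algebra $\bfV(V_+ + x)$, $x \in \RR^4$, the charged state of
Proposition~\ref{p.4.1} agrees with a vector state of the vacuum
representation, and it induces a representation which is unitarily
equivalent to the one induced by the vacuum. The automorphism
$\beta_{\nabla \Delta^{-1} \varrho_0}$ describing its gauge bridge acts
trivially on $\bfV(V_+ + t)$ whenever the support of $\varrho_0$ lies in
$V_- + t$.
\end{proposition}

\section{Conclusions}
\label{sec5}

We have derived the energetic and normality properties of the charged
states of \cite{BCRV} from the fact that they have profiles. The bound
\eqref{profile} serves two purposes.

\medskip
First, it makes the derivative of the profile square integrable. This
controls the energy and shows that its mean value is finite. That does not
follow from the momentum space bound \cite[Eq.\ (3.15)]{BCRV}, which
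decreases more slowly than $k^{-5/4}$.

\medskip
Second, it leaves the jump of the profile as the only obstruction to a
description in Fock space. The jump can be undone at retarded times
preceding any given light cone, where no observer in that cone can notice
it. If this is done slowly, the energy of the compensating radiation is as
small as one likes. For this reason the Fock states which establish
normality also determine the translations.

\appendix

\section{Appendix} \label{appA}

We prove Lemma~\ref{l.3.1}. Let the support of $\vartheta$ lie in
$0 < \tau_1 \leq \tau \leq \tau_2$, $|\bx_1| \leq r$. Only these values of
$\tau$ occur, so $x_0$ is comparable to $1 + |\bx|$. The constants $c$ may
change from place to place and depend only on $\vartheta$ and $\sigma$.

\medskip
The substitution $\bz = u\by$ exhibits \eqref{js} as a convolution,
\be \label{conv}
\bj_s(\tau,\bx) = \int \! d\bx_1 \, \vartheta(\tau,\bx_1) \,
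\bK_s(\bx - \bx_1) \, ,
\ee
where
\be
\bK_s(\bz) \coloneqq \bz \, \kappa_s(\bz) \, , \qquad
\kappa_s(\bz) \coloneqq \int_0^s \! du \, u^{-4} \sigma(\bz/u) \, .
\ee
In the last integral $u$ is comparable to $|\bz|$. So
$|\kappa_s(\bz)| \leq c \, |\bz|^{-3}$, and $\kappa_\infty$ is smooth away
from the origin and homogeneous of degree $-3$. It follows that $\bj_s$ is
smooth and converges pointwise to $\bj_\infty$. We claim that
\be \label{symbol}
|\bj_s^\perp| + x_0 \, |(\bn \nabla) \bj_\infty^\perp|
\leq c \, (1 + |\bx^\perp|) \, x_0^{-3} \, , \qquad
|(2 + \bx \nabla) \bj_\infty| \leq c \, x_0^{-3} \, .
\ee
For $|\bx| \leq 2r$ this is clear, because $|\bz|^{-2}$ is locally
integrable and the derivatives can be put on $\vartheta$. For
$|\bx| > 2r$, the argument $\bz = \bx - \bx_1$ in \eqref{conv} satisfies
$|\bz| \geq |\bx|/2$ and $|\bz^\perp| \leq r + |\bx^\perp|$. The first
bound then holds since $\bn\nabla$ annihilates $\bz^\perp$ and lowers the
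degree of $\kappa_\infty$ by one. The second follows from Euler's relation,
which gives
$(2 + \bx\nabla) \bK_\infty(\bz) = (\bx_1 \nabla) \bK_\infty(\bz)$, a
function of degree $-3$ in $\bz$.

\medskip
We pass to the coordinates \eqref{coord} and put
$Q \coloneqq 2 v x_0 = \tau^2 + v^2(1 + \bzeta^2)$. Then
$x_0^{-3} = 8 v^3 Q^{-3}$, and $1 + |\bx^\perp| = 1 + v |\bzeta|$ is
bounded by $c \, Q^{1/2}$, hence also by $c \, Q$. So the integrand
$I_s \coloneqq v x_0 \, \bj_s^\perp$ in \eqref{as} satisfies
\be \label{I}
|I_s| \leq c \, v^3 Q^{-3/2} \, .
\ee
At fixed $\tau, \bzeta, \bn$, relation \eqref{coord} gives
$v \partial_v \bx = \bx - (\tau^2/v) \, \bn$ and
$v \partial_v (v x_0) = 2 v x_0 - \tau^2$. Therefore
\be
v \partial_v I_\infty = v x_0 \, (2 + \bx\nabla) \bj_\infty^\perp
- \tau^2 \big( \bj_\infty^\perp
+ x_0 \, (\bn\nabla) \bj_\infty^\perp \big) \, .
\ee
By \eqref{symbol}, both terms are bounded by $c \, Q \, x_0^{-3}$, whence
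\be \label{dI}
|\partial_v I_\infty| \leq c \, v^2 Q^{-2} \, .
\ee
The bounds \eqref{I} and \eqref{dI} are integrable in $\bzeta$, locally
uniformly in $v > 0$. So the limit $s \to \infty$ and the derivative in $v$
may be taken under the integral \eqref{as}. The formula
\be
\int \! d\bzeta \; v^2 Q^{-\gamma}
= \frac{\pi}{\gamma - 1} \, (\tau^2 + v^2)^{1 - \gamma} \, ,
\quad \gamma > 1 \, ,
\ee
applied with $\gamma = 3/2$ and $\gamma = 2$, yields \eqref{key}. \qed

\section{Appendix} \label{appB}

We prove Lemma~\ref{l.2.1}(ii), using the wave functions $\psi^T \in L_0$
of the profiles \eqref{ramp} in place of the momentum cutoff in
\cite[Appx.\ C]{BCRV}. According to \eqref{energy},
\be
\| k^{1/2} (\psi_a - \psi^T) \|^2
= \frac{1}{16 \pi^2 \, T} \int \! d\bn \; |[a]|^2 \, \longrightarrow \, 0
\quad \text{for} \quad T \to \infty \, .
\ee
In the representation $\pi_0 \beta_{\psi^T}$ the translations are
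implemented by the group
\be \label{UT}
U_T(x) \coloneqq W(\psi^T) U_0(x) W(\psi^T)^*
= e^{i \langle \psi^T , \, \sin(px) \, \psi^T \rangle} \,
W\big( (1 - e^{ipx}) \psi^T \big) \, U_0(x) \, ,
\ee
where we have used \eqref{weyl}. The multipliers $k^{-1} \sin(px)$ and
$k^{-1/2}(1 - e^{ipx})$ are bounded, uniformly for $x$ in compact sets. So
the right hand side of \eqref{UT} still defines unitaries $U(x)$ if
$\psi^T$ is replaced by $\psi_a$. Since $W$ is strongly continuous on
$L_0$, they depend strongly continuously on $x$, and $U_T(x) \to U(x)$
strongly.

\medskip
The group law survives this limit. So does the spectrum condition, by
dominated convergence: it says that $\int dx \, f(x) U_T(x) = 0$ for all
Schwartz functions $f$ for which $\int dx \, e^{ipx} f(x)$ vanishes on
$\overline{V}_{\!+}$. Next, let $B \in \fA$ be a local element and
$\alpha_x(B)$ its translate. Both lie in a common light cone algebra. So
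\eqref{agree} implies for large $T$
\be
U_T(x) \, \pi_0 \beta_a(B) = \pi_0 \beta_a(\alpha_x(B)) \, U_T(x) \, ,
\ee
and the same holds for $U(x)$. Thus $U$ implements the translations.
Finally, the energy distributions of $\Omega$ for the groups $U_T$ are
probability measures on $[0,\infty)$ with means $E(a^T) \to E(a)$. Their
Fourier transforms converge pointwise, so they converge weakly to the
distribution for $U$, whose mean is therefore at most $E(a)$. \qed

\section{Appendix} \label{appC}

Proposition 3.2 of \cite{BCRV} is phrased in terms of a particular Fock
state $\omega_0 \beta_{\bm_{reg}^\perp}$. We check here that it can serve
in our Proposition~\ref{p.3.3} for suitable $t \in V_+$. The function
$m_{reg}$ is defined as in \eqref{ms}, but with paths consisting of three
pieces. These are $\underline{w}(u) \coloneqq (-w_0(u), \bx_1 + u\by)$ for
$u \leq -1$, the straight segment from $\underline{w}(-1)$ to $w(1)$, and
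$w(u)$ for $u \geq 1$.

\medskip
Now $-\underline{w}(-u)$ is the path $w(u)$ with $\bx_1$ replaced by
$-\bx_1$. Let $\check{a}_s$ be the profiles \eqref{as} for the function
$\vartheta(\tau, -\bx_1)$, and put $v_- \coloneqq n \underline{w}(-1) < 0$
and $v_+ \coloneqq n w(1) > 0$. The three pieces then contribute to
$\bm_{reg}^\perp$ the terms
\be
a_{reg}(v,\bn) = (\check{a}_\infty - \check{a}_1)(-v,\bn)
+ \int \! d\mu \, \frac{2 \by^\perp}{v_+ - v_-} \, 1_{[v_-,v_+]}(v)
+ (a_\infty - a_1)(v,\bn) \, .
\ee
The middle term has compact support. It is uniformly Lipschitz in $v$,
since $v_+ - v_-$ and $|\partial_\tau v_\pm|$ are bounded away from zero.
So $a_{reg}$ is a profile. If $V_- + t$ contains the initial parts $w(u)$,
$0 \leq u \leq 1$, of all paths, then $a_{reg} = a_\infty$ for $v > nt$. By
(I), the two states agree on $\fV(V_+ + t)$.

\medskip
It remains to see that $a_{reg}$ has no jump. For $v \to \infty$ one has
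$\bx / v \to \bxi \neq 0$ and $x_0 / v \to |\bxi|$, and \eqref{I} gives
$|I_\infty| \leq c \, (1 + \bzeta^2)^{-3/2}$. So \eqref{conv}, the
homogeneity of $\bK_\infty$ and dominated convergence imply
\be
[a_\infty](\bn) = q \int \! d\bzeta \; |\bxi| \,
\bK_\infty^\perp(\bxi) \, .
\ee
This depends on $\vartheta$ only through $q$. Hence
$[a_{reg}] = [a_\infty] - [\check{a}_\infty] = 0$, and
$\widetilde{\bm}_{reg}^\perp \in L_0^\perp$. \qed

\end{document}
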